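\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\att}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EM}{{}^q\!M^\tau_N}
\newcommand{\EMone}{{}^q\!M^1_N}
\newcommand{\Hor}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Almost sure apparent multifractality:\\ arbitrary tails, long memory and the exact range of scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a self--similar L\'evy process of index $\alpha<2$, Zamparo proved that the ratio between the empirical moments of order $q$ at a fixed scale $\tau$ and at scale one converges almost surely to $\tau^{\min\{q/\alpha,1\}}$. We show that the limit is $\tau$ for every L\'evy process and every order at which the moment is infinite, with no assumption on the tails. Independence can be replaced by a bound on pairs of increments that allows very long memory, and we determine exactly which bounds of this form suffice. For self--similar L\'evy processes we then let the scale grow with the sample size. At every order we find a necessary and sufficient condition for the scaling law to hold almost surely and uniformly up to a given horizon.
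\end{abstract}

\section{Introduction}

A time series is usually declared multifractal when the scaling exponents of its empirical moments depend nonlinearly on their order. Fat tails alone can produce this effect. In simulations of self--similar L\'evy processes, which are monofractal, the measured exponent grows linearly up to the stability index and then stays equal to one \cite{SSL,CG}.

The first rigorous explanations concerned weak forms of convergence. Heyde and Sly \cite{HS} found limit distributions of empirical moments. For time windows of size $N^s$, where $N$ is the sample size and $0<s<1$, the logarithm of an empirical moment divided by $\ln N$ converges in probability. This is known for independent increments with regularly varying tails \cite{H}, for such increments under exponentially fast strong mixing \cite{GL,GJLT}, and for the fractional L\'evy motion \cite{GLT}. Limit distributions are also available for stochastic volatility models with long memory and regularly varying noise \cite{KS}.

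The closest earlier work is that of Zamparo \cite{Z}, who described a single sample path. He divided each empirical moment by the one at unit scale and proved that the ratio converges almost surely. His theorem assumes stable increments, independence, and a fixed scale. He remarked that the argument extends to more general fat--tailed independent increments, and he proposed dependent increments as a problem for future research.

In this paper we address all three restrictions. First, no assumption on the law of the increments is needed: the exponent one appears almost surely at every order whose moment is infinite. Second, independence can be replaced by an inequality for the joint tails of two increments. We characterise the inequalities of this type that imply the result. They cover stochastic volatility models whose correlations decay only logarithmically. The conclusion fails, however, for the fractional L\'evy motion. Third, for self--similar L\'evy processes we determine how fast the largest scale may grow. It may come within a logarithmic factor of $N$ at every order except the stability index, where it must be $N^{o(1)}$.

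Section \ref{sec:setting} fixes the notation and recalls the theorem of \cite{Z}. Section \ref{sec:general} treats arbitrary tails and dependent increments, and Section \ref{sec:stable} treats growing scales. Section \ref{sec:end} says what remains open. The technical lemmas and the counterexamples are proved in the appendices.

\section{Empirical moments and stochastic normalisation}
\label{sec:setting}

Let $X$ be a real process with $X_0=0$, observed at integer times. We assume that its {\it steps} $\xi_n:=X_{n+1}-X_n$, $n\ge0$, form a stationary sequence. The {\it window} $[a,b]$ contains the steps with indices $a,\ldots,b-1$. For an order $q>0$ and positive integers $\tau$ and $N$ we put
\begin{equation}
S^\tau_N:=\sum_{n\ge0}\bigl|X_{(n+1)\tau\wedge N}-X_{n\tau\wedge N}\bigr|^q,
\qquad \EM:=\frac{\tau}{N}\,S^\tau_N,
\label{def}
\end{equation}
where $\wedge$ denotes the minimum. When $\tau$ divides $N$, the {\it empirical moment} $\EM$ is that of \cite{Z}. Otherwise we keep the last, shorter window, so that all scales use the same data.

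\begin{theorem}[Zamparo \cite{Z}]
\label{th:Z}
Let $X$ be a self--similar L\'evy process of stability index $\alpha<2$ and set $\nu_e(q):=\min\{q/\alpha,1\}$. For fixed $q$ and $\tau$, the ratio $\EM/\EMone$ converges almost surely (a.s.) to $\tau^{\nu_e(q)}$ as $N\uparrow\infty$ along the multiples of $\tau$.
\end{theorem}

For any nonzero L\'evy process with $\att[|X_1|^q]<\infty$, the strong law of large numbers gives the limit $\att[|X_\tau|^q]/\att[|X_1|^q]$. At a fixed scale the problem is therefore to show that $S_N^\tau/S_N^1\to1$ when the moment is infinite.

We shall often use the following inequality. For all $q,\eta>0$ there is $C_\eta$ such that
\begin{equation}
\bigl||a+b|^q-|a|^q\bigr|\le\eta|a|^q+C_\eta|b|^q\qquad\text{for all real $a,b$.}
\label{basic}
\end{equation}
Indeed, the first term suffices when $|b/a|$ is small, and the second one otherwise. Below, $C$ is a finite constant that may change from line to line. It may depend on the process and on parameters held fixed, but never on the sample size.

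\section{The case of arbitrary tails and dependent increments}
\label{sec:general}

\subsection{A condition on pairs of steps}

Set $p(x):=\prob[|\xi_0|>x]$. Given a sequence $1\ge r_1\ge r_2\ge\cdots\ge0$, let $\mathcal C(r)$ be the class of processes with stationary steps such that, for some $x_0>0$,
\begin{equation}
\prob\bigl[|\xi_0|>x,\ |\xi_k|>x\bigr]\le p(x)^{2-r_k}\qquad\text{for all $k\ge1$ and $x\ge x_0$.}
\label{pair}
\end{equation}
The idea of measuring tail dependence by such an exponent is due to Ledford and Tawn \cite{LT}. Every L\'evy process satisfies (\ref{pair}) with $r_k=0$, and so does every process with stationary, pairwise independent steps.

For an example with long memory, let $\{G_n\}$ be a stationary standard Gaussian sequence with correlations $\rho_k$, and let $\{\zeta_n\}$ be an independent sequence of independent and identically distributed (i.i.d.) variables. Take $\xi_n:=\Psi(G_n,\zeta_n)$ with any measurable $\Psi$. This includes the stochastic volatility model $\xi_n=e^{G_n}\zeta_n$ of \cite{BCL}, with any noise. Nelson's hypercontractive inequality \cite{N} states that
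\[
\att[f(G_0)f(G_k)]\le\att\bigl[f(G_0)^{1+|\rho_k|}\bigr]^{2/(1+|\rho_k|)}
\]
for $f\ge0$. With $f(g):=\prob[|\Psi(g,\zeta_0)|>x]\le1$ it gives (\ref{pair}) for $r_k=2\bar\rho_k/(1+\bar\rho_k)$, where $\bar\rho_k:=\sup_{l\ge k}|\rho_l|$. If $\rho_k\to0$, then $r_1<1$, because $|\rho_k|=1$ would force $|\rho_{nk}|=1$ for all $n$.

\subsection{Almost sure apparent multifractality}

Our first main result identifies the classes $\mathcal C(r)$ on which infinite moments always produce the exponent one.

\begin{theorem}
\label{th:general}
Consider the condition
\begin{equation}
r_1<1\qquad\text{and}\qquad\sum_{k=1}^\infty\frac{r_k}{k}<\infty.
\label{cond}
\end{equation}
\begin{enumerate}
\item[(a)] If (\ref{cond}) holds and $X\in\mathcal C(r)$, then with probability one
\[
\lim_{N\uparrow\infty}\frac{\EM}{\EMone}=\tau
\]
simultaneously for all integers $\tau\ge1$ and all $q>0$ such that $\att[|X_1|^q]=\infty$.
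\item[(b)] If (\ref{cond}) fails, then $\mathcal C(r)$ contains a process with ergodic steps such that, for all $q>0$, $\att[|X_1|^q]=\infty$ and $\liminf_{N}{}^q\!M^2_{2N}/{}^q\!M^1_{2N}=0$ a.s.
\end{enumerate}
\end{theorem}

Part (a) applies to every L\'evy process, without regular variation or centring. It also applies to the Gaussian--driven models above as soon as $\rho_k=O((\ln k)^{-a})$ for some $a>1$. Part (b) is proved in Appendix \ref{app:counter}.

As in \cite{Z}, we compare the two largest steps of each window. The argument there separates the two resulting sums by an explicit deterministic sequence, which requires knowledge of the tails. We compare them level by level instead. For fixed $\tau$, count exceedances and close pairs of exceedances:
\begin{align*}
E_N(x)&:=\#\{n:0\le n<N,\ |\xi_n|>x\},\\
P_N(x)&:=\#\{(n,k):0\le n<N,\ 1\le k<\tau,\ |\xi_n|>x,\ |\xi_{n+k}|>x\}.
\end{align*}

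\begin{proposition}
\label{prop:count}
Assume (\ref{cond}) and let $X\in\mathcal C(r)$. Almost surely, for every $\delta>0$ there is a finite $x_*$ such that $P_N(x)\le\delta E_N(x)$ for all $x\ge x_*$ and all $N\ge1$.
\end{proposition}

Let us deduce Theorem \ref{th:general}(a). For $x\ge x_0$, the variance of $E_N(x)/N$ tends to zero by (\ref{pair}), since $r_k\to0$. The a.s.\ limit given by Birkhoff's theorem is therefore $p(x)$. We work on the event of probability one where this convergence holds for all rational $x\ge x_0$ and Proposition \ref{prop:count} holds for all $\tau$. By monotonicity and the right--continuity of $p$, we have $\liminf_NE_N(x)/N\ge p(x)$ for all $x\ge x_0$. Fatou's lemma then gives
\begin{equation}
\frac{S_N^1}{N}=\int_0^\infty qx^{q-1}\frac{E_N(x)}{N}\,dx\longrightarrow\infty
\label{diverge}
\end{equation}
for every $q$ with $\att[|X_1|^q]=\infty$.

Consider a window of $S_N^\tau$. Let $u$ and $v$ be the largest and second largest moduli of its steps, with $v:=0$ if it has only one step. By (\ref{basic}), its contributions to $S_N^\tau$ and to $S_N^1$ differ by at most $\eta u^q+(C_\eta\tau^q+\tau)v^q$. At most $P_N(x)$ windows have $v>x$. Hence the sum of $v^q$ over the windows is at most
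\[
\int_0^\infty qx^{q-1}P_N(x)\,dx\le\tau Nx_*^q+\delta S_N^1.
\]
By (\ref{diverge}), $\limsup_N|S_N^\tau/S_N^1-1|\le\eta+(C_\eta\tau^q+\tau)\delta$. Letting $\delta\downarrow0$ and then $\eta\downarrow0$ completes the proof.

\subsection{Proof of Proposition \ref{prop:count}}

We may assume that $p(x)>0$ for all $x$. Put $\eps:=(1-r_1)/4$ and
\[
u_i:=\exp\bigl[-(1+\eps)^i\bigr],\qquad L_i:=\lceil u_i^{-1-2\eps}\rceil,\qquad I_i:=\{x\ge x_0:u_{i+1}<p(x)\le u_i\}.
\]
We consider only those $i\ge1$ for which $I_i$ is not empty. Each large $x$ belongs to some $I_i$, and $i\to\infty$ as $x\to\infty$. Let $B_i^+$ and $B_i^-$ be the union and the intersection of the half--lines $(x,\infty)$ over $x\in I_i$. By monotone limits, both events $\{|\xi_0|\in B_i^\pm\}$ have probability in $[u_{i+1},u_i]$, and (\ref{pair}) holds with $B_i^\pm$ in place of $(x,\infty)$. The next lemma, proved in Appendix \ref{app:hit}, says that $L_i$ steps are usually enough to visit $B_i^-$.

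\begin{lemma}
\label{lem:hit}
The numbers $\pi_i:=\prob[|\xi_n|\notin B_i^-\text{ for all }n<L_i]$ are summable.
\end{lemma}

The maximal ergodic inequality states that $\prob[\sup_NN^{-1}\sum_{n<N}Z_n>a]\le\att[Z_0]/a$ for a stationary nonnegative sequence $\{Z_n\}$ and $a>0$. We apply it twice. First let $Z_n$ be the number of $k\in\{1,\ldots,\tau-1\}$ such that $|\xi_n|$ and $|\xi_{n+k}|$ both lie in $B_i^+$. Then $\att[Z_0]\le\tau u_i^{1+4\eps}$. So, outside an event of probability at most $\tau u_i^\eps$,
\begin{equation}
P_N(x)\le Nu_i^{1+3\eps}\qquad\text{for all $N\ge1$ and $x\in I_i$.}
\label{upper}
\end{equation}
Next cut the steps into consecutive blocks of length $L_i$, and let $Z_n$ indicate that no step of block $n$ has modulus in $B_i^-$. Outside an event of probability at most $2\pi_i$, for every $m$ at least half of the first $m$ blocks contain such a step. In that case
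\begin{equation}
E_N(x)\ge\tfrac12\lfloor N/L_i\rfloor\ge N/(4L_i)\qquad\text{for all $N\ge L_i$ and $x\in I_i$.}
\label{lower}
\end{equation}

By the Borel--Cantelli lemma, (\ref{upper}) and (\ref{lower}) hold a.s.\ for all large $i$. Take such an $i$ and $x\in I_i$. If $P_N(x)\ge1$, then (\ref{upper}) forces $N\ge L_i$, so that (\ref{lower}) applies. Thus for every $N$
\[
P_N(x)\le4L_iu_i^{1+3\eps}E_N(x)\le8u_i^\eps E_N(x).
\]
Since $u_i\to0$, the proposition follows.

\subsection{Two obstructions}

Dependence can destroy Theorem \ref{th:Z} even among self--similar stable processes. Let $Z$ be a two--sided symmetric stable L\'evy process of index $\alpha<2$, let $0<H<1$, and suppose that $d:=H-1/\alpha\ne0$. The {\it fractional L\'evy motion} is $X_t:=\int[(t-s)_+^d-(-s)_+^d]\,dZ_s$, where $u_+^d:=0$ for $u\le0$.

\begin{proposition}
\label{prop:frac}
For the fractional L\'evy motion, any $q\ge\alpha$ and any $\tau\ge2$, the ratio $\EM/\EMone$ does not converge a.s.\ to a constant, even along the multiples of $\tau$.
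\end{proposition}

The reason is that the contribution of a large jump of $Z$ depends on its position between two observation times. This effect appears in the limit laws for power variations of Basse-O'Connor, Lachi\`eze-Rey and Podolskij \cite{BLP}.

The second obstruction is that no growing horizon works for all L\'evy processes.

\begin{proposition}
\label{prop:slow}
For every $q>0$ and every sequence $\Hor_N\to\infty$ there is a compound Poisson process with $\att[|X_1|^q]=\infty$ such that $\max_{\tau\le\Hor_N}|S_N^\tau/S_N^1-1|$ does not tend to zero in probability.
\end{proposition}

Both propositions are proved in Appendix \ref{app:obs}. The second shows that the range of scales has to be studied for a specified law, and we now do so for the processes of Theorem \ref{th:Z}.

\section{The case of self--similar L\'evy processes at growing scales}
\label{sec:stable}

\subsection{Main properties}

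In this section $X$ is a self--similar L\'evy process of index $\alpha<2$, that is, a nondegenerate strictly $\alpha$--stable process with right--continuous paths. We use the following standard facts \cite{Sato}. The processes $\{X_{at}\}$ and $\{a^{1/\alpha}X_t\}$ have the same law, and
\begin{equation}
\lim_{x\uparrow\infty}x^\alpha\,\prob[\pm X_1>x]=c_\pm,\qquad c:=c_++c_->0.
\label{tails}
\end{equation}
If $\alpha>1$, then $\att[X_1]=0$. If $\alpha=1$, then $X_1$ is a symmetric Cauchy variable plus a constant. If $\alpha<1$, then $c_+c_-=0$ exactly when the paths are monotone. We set $\beta:=\alpha/q$, which is the tail index of $|X_1|^q$.

\subsection{The exact range of the scaling law}

Our second main result makes Theorem \ref{th:Z} uniform over the largest possible range of scales. We leave out the case where $q=1$ and the paths are monotone, since then $\EM=\tau\cdot\EMone$ identically.

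\begin{theorem}
\label{th:range}
Let $q>0$, let $\{\Hor_N\}$ be a nondecreasing sequence of integers with $1\le\Hor_N\le N$, and set
\[
D_N:=\max_{1\le\tau\le\Hor_N}\biggl|\frac{\EM}{\tau^{\nu_e(q)}\cdot\EMone}-1\biggr|.
\]
Apart from the case just excluded, $\prob[\lim_ND_N=0]$ equals one if the following condition holds, and zero if it fails:
\begin{align}
\sum_{N=1}^\infty\frac1N\Bigl(\frac{\Hor_N}{N}\Bigr)^{\alpha/q-1}&<\infty&&\text{when $q<\alpha$,}\label{c1}\\
\lim_{N\uparrow\infty}\frac{\ln\Hor_N}{\ln N}&=0&&\text{when $q=\alpha$,}\label{c2}\\
\sum_{N=1}^\infty\frac{\Hor_N}{N^2}&<\infty&&\text{when $q>\alpha$.}\label{c3}
\end{align}
\end{theorem}

For example, let $\Hor_N\sim N/(\ln N)^a$. At an order $q>\alpha$ the scaling law holds if and only if $a>1$, and at an order $q<\alpha$ if and only if $a>q/(\alpha-q)$. With $\Hor_N\sim N^s$ and $0<s<1$ it holds at every order except $q=\alpha$.

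Throughout the proof we write $\theta_j:=2^{-j}\Hor_{2^j}$. For $2^{j-1}<N\le2^j$ we have $\theta_{j-1}/2\le\Hor_N/N\le2\theta_j$. So (\ref{c1}) is equivalent to $\sum_j\theta_j^{\beta-1}<\infty$, and (\ref{c3}) to $\sum_j\theta_j<\infty$. We need two classical estimates of Fuk--Nagaev type \cite{FN}, whose short proof is included in Appendix \ref{app:sums}.

\begin{lemma}
\label{lem:sums}
Let $\{Z_i\}_{i\ge0}$ be i.i.d.\ and nonnegative, and let $m\ge1$.
\begin{enumerate}
\item[(a)] For $y>0$ and integer $k\ge1$,
\[
\prob\Bigl[\sum_{i<m}Z_i>2ky\Bigr]\le m\,\prob[Z_0>y]+\bigl(m\,\att[Z_0\wedge y]/y\bigr)^k.
\]
\item[(b)] If $\prob[Z_0>x]\le Ax^{-\rho}$ for all $x>0$ with $\rho>1$, then for $\eta>0$ we have $\prob[\sum_{i<m}Z_i>m(\att[Z_0]+\eta)]\le Cm^{1-\rho}$, where $C$ depends only on $A$, $\rho$ and $\eta$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{th:range} for $q<\alpha$}

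Let $\mu:=\att[|X_1|^q]$, and extend the definition (\ref{def}) of $S_t^\tau$ to real $\tau$ and $t$. The following uniform estimate is proved in Appendix \ref{app:uniform}.

\begin{lemma}
\label{lem:uniform}
Let $q<\alpha$ and $\eta>0$. For all integers $m\ge1$,
\[
\prob\Bigl[\sup\bigl|S_t^\tau-\mu\tau^{1/\beta-1}t\bigr|>\eta m\Bigr]\le Cm^{1-\beta},
\]
where the supremum is over rational $\tau\in[1,2]$ and $t\in(0,m]$.
\end{lemma}

Assume (\ref{c1}). Rescale time by $2^l$ and take $m=2^{j-l}$ in the lemma. Outside an event of probability at most $C2^{(l-j)(\beta-1)}$, we obtain
\[
\bigl|\tau^{-1/\beta}\cdot\EM-\mu\bigr|\le4\eta\qquad\text{for all $2^l\le\tau<2^{l+1}$ and $2^{j-1}<N\le2^j$.}
\]
These probabilities add up to at most $C\theta_j^{\beta-1}$ over the $l\ge0$ with $2^l\le\Hor_{2^j}$. By the Borel--Cantelli lemma, $\tau^{-1/\beta}\cdot\EM\to\mu$ a.s., uniformly in $1\le\tau\le\Hor_N$. Hence $D_N\to0$ a.s.

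Conversely, let $\tau_j$ be the largest power of two not exceeding $\Hor_{2^j}$, and let $m_j:=2^j/\tau_j<2/\theta_j$. Cut $[2^j,2^{j+1}]$ into $m_j$ windows of size $\tau_j$. Consider the event that the increment $\Delta$ over one of them satisfies $|\Delta|^q>4\mu m_j\tau_j^{1/\beta}$. By self--similarity and (\ref{tails}), its probability is at least $m_j^{1-\beta}/C$. These events are independent, so infinitely many occur a.s.\ if (\ref{c1}) fails. On the $j$th event, $\EM\ge2\mu\tau^{1/\beta}$ for $\tau=\tau_j$ and $N=2^{j+1}$. As $\EMone\to\mu$, we get $\limsup_ND_N\ge1$ a.s.

\subsection{Proof of sufficiency for $q\ge\alpha$}

Here $D_N=\max_{\tau\le\Hor_N}|S_N^\tau/S_N^1-1|$. To control all scales at once we use the strong $q$--variation, as L\'epingle \cite{L} did for variational sums of semimartingales. For integers $a\le b$ let
\[
V(a,b):=\max\sum_l|X_{t_{l+1}}-X_{t_l}|^q,
\]
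the maximum being over all increasing sequences of integers in $[a,b]$, with $V(a,a):=0$. For $a<b$, the variation left after removing the most favourable step is
\[
W(a,b):=\min_{a\le n<b}\bigl\{V(a,n)+V(n+1,b)\bigr\}.
\]
Removing one step squares the tail bound, as we show in Appendix \ref{app:var}.

\begin{lemma}
\label{lem:var}
Let $g(x):=x^{-\beta}$ if $q>\alpha$ and $g(x):=x^{-1}\ln(e+x)$ if $q=\alpha$. For all integers $T\ge1$ and all $x>0$,
\[
\prob[V(0,T)>x]\le CTg(x),\qquad\prob[W(0,T)>x]\le\bigl(1\wedge CTg(x)\bigr)^2.
\]
\end{lemma}

Given $j$, put $T:=\Hor_{2^j}$ and $m:=\lceil2^j/T\rceil\le2/\theta_j$. Let $W_i:=W(iT,(i+2)T)$ and $\Sigma_j:=\sum_{i<m}W_i$. The $W_i$ with indices of the same parity are i.i.d. We claim that
\begin{equation}
|S_N^\tau-S_N^1|\le\eta S_N^1+(2+2^qC_\eta)\Sigma_j\qquad\text{for all $\tau\le T$ and $N\le2^j$.}
\label{compare}
\end{equation}
Indeed, the windows of $S_N^\tau$ with left endpoint in $[iT,(i+1)T)$ lie in $[iT,(i+2)T]$. Let $n$ attain the minimum in $W_i$. Those of these windows that do not contain step $n$ contribute at most $W_i$ to $S_N^\tau$. All the steps of these windows other than step $n$ contribute at most $W_i$ to $S_N^1$. If one of the windows contains step $n$, its increment is $\xi_n+b$ with $|b|^q\le2^qW_i$. Applying (\ref{basic}) to it and summing over $i$ gives (\ref{compare}). It thus suffices to prove that
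\begin{equation}
\lim_{j\uparrow\infty}\Sigma_j/S^1_{2^{j-1}}=0\qquad\text{a.s.}
\label{goal}
\end{equation}

Let $q>\alpha$ and assume (\ref{c3}). For large $j$ we have $2T\le2^{j-2}$. Then each window $[iT,(i+2)T]$ shares no step with at least one of the windows $[0,2^{j-3}]$ and $[3\cdot2^{j-3},2^{j-1}]$. Choose such a window $Q$ for each $i$, and split the indices $i<m$ into four classes according to $Q$ and to parity. Within a class, the $W_i$ are i.i.d.\ and independent of
\[
\Lambda:=\max\bigl\{1,\ \max\{|\xi_n|^q:\text{step $n$ is in $Q$}\}\bigr\}\le1+S^1_{2^{j-1}}.
\]
The variable $z:=2^j\Lambda^{-\beta}$ is at most $2^j$. By (\ref{tails}) there is $c'>0$ such that
\[
\prob[z>t]\le(1-c't2^{-j})^{2^{j-3}}\le e^{-c't/8}\qquad\text{for $0<t<2^j$.}
\]
So every moment of $z$ is bounded uniformly in $j$. Choose an integer $k\ge1$ with $(1+1/k)\beta<1$. Lemma \ref{lem:var} gives
\[
\att[W_0\wedge y]\le\int_0^y(CTx^{-\beta})^{1+1/k}dx\le Cy\,(Ty^{-\beta})^{1+1/k}.
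\]
Fix $\delta>0$ and apply Lemma \ref{lem:sums}(a) conditionally on $\Lambda$, with $y=\delta\Lambda$. Since $Ty^{-\beta}=\delta^{-\beta}\theta_jz$, the sum over the class exceeds $2k\delta\Lambda$ with probability at most
\[
C\,\att\Bigl[m(\theta_jz)^2+\bigl(m(\theta_jz)^{1+1/k}\bigr)^k\Bigr]\le C\theta_j\,\att[z^2+z^{k+1}]\le C\theta_j.
\]
This is summable. So a.s.\ $\Sigma_j\le8k\delta(1+S^1_{2^{j-1}})$ for large $j$. As $S_N^1\to\infty$ and $\delta$ is arbitrary, (\ref{goal}) follows.

Now let $q=\alpha$ and assume (\ref{c2}). Put $\ell:=T\ln(e+T)$. Since $\ln(e+\ell x)\le C\ln(e+T)\ln(e+x)$, Lemma \ref{lem:var} gives $\prob[W_0>\ell x]\le Cx^{-3/2}$ uniformly in $T$. Lemma \ref{lem:sums}(b), applied to each parity class, yields $\prob[\Sigma_j>Cm\ell]\le Cm^{-1/2}$. This is summable because $m\ge2^{j/2}$ for large $j$. Hence a.s.
\[
\Sigma_j=O\bigl(2^j\ln(e+\Hor_{2^j})\bigr)=o(j2^j).
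\]
On the other hand, $|\xi_0|^\alpha\wedge\sqrt N$ has mean asymptotic to $(c/2)\ln N$ and variance $O(\sqrt N)$. By Chebyshev's inequality, $\prob[S_N^1<(c/4)N\ln N]\le CN^{-1/2}$. This is summable along the powers of two, and (\ref{goal}) follows again.

\subsection{Proof of necessity for $q\ge\alpha$}

Let $q=\alpha$. By (\ref{tails}) and Feller's weak law \cite[Section VII.7]{F}, $S_N^1/(N\ln N)\to c$ in probability; this also follows from \cite[Theorem 1]{Z}. If (\ref{c2}) fails, there is $s\in(0,1)$ such that $\tau:=\lfloor N^s\rfloor\le\Hor_N$ for infinitely many $N$. With $m:=\lfloor N/\tau\rfloor$, the sum $S_N^\tau$ is distributed as $\tau S_m^1+(N-m\tau)|\xi_m|^\alpha$. Therefore $S_N^\tau/S_N^1\to1-s$ in probability. Passing to a subsequence of those $N$ along which convergence is almost sure, we get $\limsup_ND_N\ge s$ a.s.

Let $q>\alpha$ and suppose that (\ref{c3}) fails. We show that two dominant steps share a window infinitely often. Choose signs $\sigma,\sigma'\in\{-1,1\}$ with $c_\sigma c_{\sigma'}>0$ and $\kappa:=|\sigma+\sigma'|^q/2\ne1$. Equal signs work if $q\ne1$. If $q=1$, the paths are not monotone and opposite signs work. Fix $\eps\in(0,1/2)$. By Lemma \ref{lem:var} there is $B$ such that each event $F_j:=\{V(0,2^j)\le B2^{j/\beta}\}$ has probability at least $1-\eps$.

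Let $K>B^{1/q}$, let $\tau_j$ again be the largest power of two not exceeding $\Hor_{2^j}$, and cut $[2^j,2^{j+1}]$ into windows of size $\tau_j$. Let $A_j$ be the event that one of these windows contains steps $n<n'$ such that
\begin{gather*}
\sigma\xi_n,\ \sigma'\xi_{n'}\in\bigl(K2^{j/\alpha},(K+1)2^{j/\alpha}\bigr],\\
\max\bigl\{V(2^j,n),V(n+1,n'),V(n'+1,2^{j+1})\bigr\}\le B2^{j/\beta}.
\end{gather*}
There are $2^{j-1}(\tau_j-1)$ pairs $(n,n')$, and they give disjoint events because $K^q>B$. By independence and (\ref{tails}), each has probability at least $2^{-2j}/C$ for large $j$. Hence $\sum_j\prob[A_j]=\infty$. The $A_j$ are independent, so infinitely many occur a.s.

The event $F_j$ is independent of $A_j,A_{j+1},\ldots$ Splitting according to the last $j\in[J,J']$ for which $A_j$ occurs, as in the Feller--Chung lemma, we find
\[
\prob\Bigl[\bigcup_{j=J}^{J'}(A_j\cap F_j)\Bigr]\ge(1-\eps)\,\prob\Bigl[\bigcup_{j=J}^{J'}A_j\Bigr].
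\]
So $A_j\cap F_j$ occurs infinitely often with probability at least $1-\eps$.

On $A_j\cap F_j$ take $N=2^{j+1}$ and $\tau=\tau_j$. The steps other than $n,n'$ contribute at most $4B2^{j/\beta}$ to $S_N^1$. The windows not containing them contribute at most $3B2^{j/\beta}$ to $S_N^\tau$. The increment over the remaining window is within $3B^{1/q}2^{j/\alpha}$ of $\xi_n+\xi_{n'}$. Thus $S_N^\tau/S_N^1$ is within $|\kappa-1|/2$ of $\kappa$, provided that $K$ was chosen large enough in terms of $B$ and $q$. As $\eps$ is arbitrary, $\limsup_ND_N\ge|\kappa-1|/2$ a.s. This completes the proof of Theorem \ref{th:range}.

\section{Conclusions}
\label{sec:end}

The flat branch of the empirical scaling function requires neither stability nor power--law tails nor independence. Under (\ref{cond}) it appears on almost every path at every order whose moment is infinite. For self--similar L\'evy processes the spurious scaling law persists up to scales within a logarithmic factor of the sample size, except at the stability index. A wide scaling range is therefore no evidence of genuine multifractality.

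Two questions remain open. Condition (\ref{cond}) is necessary and sufficient for the class $\mathcal C(r)$ as a whole, but it does not characterise the individual processes that obey the scaling law. Moreover, we have found the exact horizon only for self--similar L\'evy processes. By Proposition \ref{prop:slow}, a test for general L\'evy processes would have to involve their law.

\appendix
\section*{Appendices}

\section{Proof of Lemma \ref{lem:hit}}
\label{app:hit}

Let $v:=\prob[|\xi_0|\in B_i^-]\ge u_i^{1+\eps}$. Apply Chebyshev's inequality to the number of $n<L_i$ with $|\xi_n|\in B_i^-$. By (\ref{pair}),
\[
\pi_i\le\frac1{L_iv}+\frac2{L_i}\sum_{k=1}^{L_i-1}(v^{-r_k}-1).
\]
The first term is at most $u_i^\eps$. Put $k_i:=\lceil u_i^{-\eps}\rceil$. There are at most $u_i^{-\eps}$ terms with $k<k_i$, each bounded by $v^{-r_1}\le u_i^{-(1+\eps)(1-4\eps)}\le u_i^{-1}$. In the other terms $r_k\le r_{k_i}$. Therefore
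\[
\pi_i\le3u_i^\eps+2\bigl\{\exp[(1+\eps)^{i+1}r_{k_i}]-1\bigr\},
\]
and it suffices to show that $\sum_i(1+\eps)^ir_{k_i}<\infty$. This follows from (\ref{cond}), because $r_k\ge r_{k_i}$ for $k\le k_i$ and $\sum_{k_{i-1}<k\le k_i}1/k\sim\eps^2(1+\eps)^{i-1}$.

\section{Proof of Lemma \ref{lem:sums}}
\label{app:sums}

(a) At the cost of $m\,\prob[Z_0>y]$ we may replace each $Z_i$ by $Z_i\wedge y$. Add these variables in order, and start a new sum whenever the current one exceeds $y$. Each completed sum is at most $2y$, so a total above $2ky$ requires at least $k$ completed sums. Given the past, a new sum is completed within $m$ terms with probability at most $m\,\att[Z_0\wedge y]/y$, by independence and Markov's inequality.

(b) By Hoeffding's inequality, $\sum_{i<m}(Z_i\wedge m^{1/3})$ exceeds $m(\att[Z_0]+\eta/2)$ with probability at most $\exp(-\eta^2m^{1/3}/2)$. The remainders $(Z_i-m^{1/3})_+$ have mean at most $Am^{(1-\rho)/3}/(\rho-1)$. Apply (a) to them with $k=3$ and $y=\eta m/12$.

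\section{Proof of Lemma \ref{lem:uniform}}
\label{app:uniform}

It suffices to treat large $m$ and to prove the bound with $15\eta$ in place of $\eta$. Let $O_i:=\sup_{s,t\in[i,i+3]}|X_t-X_s|$. Lemma \ref{lem:var} at any order above $\alpha$, which is proved independently below, and self--similarity give $\prob[\max_{n\le T}|X_{3n/T}|>y]\le Cy^{-\alpha}$ for all $T$. Hence $\prob[O_0^q>x]\le Cx^{-\beta}$. Choose $K$ with $\att[O_0^q\one(O_0>K)]\le\eta$ and put $f(x):=((|x|\wedge K)^q-\eta)_+$. For some constant $A$,
\[
0\le|x|^q-f(x)\le\eta+|x|^q\one(|x|>K),\qquad|f(x)-f(y)|\le A(1\wedge|x-y|).
\]

Write $l:=\lfloor t/\tau\rfloor\le m$ and $U_l^\tau:=\sum_{n<l}f(X_{(n+1)\tau}-X_{n\tau})$. The windows of $S_t^\tau$ lie in intervals $[i,i+3]$ with distinct indices $i=\lfloor n\tau\rfloor<m$. So, for all $\tau$ and $t$,
\[
|S_t^\tau-U_l^\tau|\le\eta m+K^q+\sum_{i<m}O_i^q\one(O_i>K).
\]
Apply Lemma \ref{lem:sums}(b) to each residue class modulo $3$. The last sum is then at most $6\eta m$ outside an event of probability at most $Cm^{1-\beta}$.

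Choose $\delta\in(0,1)$ with $A\,\att[1\wedge\sup_{s\le\delta}|X_s|]\le\eta$. Let $\tau_0$ be the largest point of the grid $1+(\delta/m)\mathbb Z$ not exceeding $\tau$. Then $0\le n\tau-n\tau_0\le\delta$ for $n\le m$, and so
\[
|U_l^\tau-U_l^{\tau_0}|\le2A\sum_{n=1}^mR_n,\qquad R_n:=1\wedge\sup_{0\le s\le\delta}|X_{n\tau_0+s}-X_{n\tau_0}|.
\]
For each $\tau_0$, the $R_n$ are bounded and i.i.d., and so are the terms of $U_l^{\tau_0}$. By Hoeffding's inequality, outside an event of probability at most $Cm^2e^{-m/C}$,
\[
A\sum_{n=1}^mR_n\le2\eta m\qquad\text{and}\qquad\bigl|U_l^{\tau_0}-l\,\att[f(X_{\tau_0})]\bigr|\le\eta m
\]
for all grid points $\tau_0\in[1,2]$ and all $l\le m$. Finally, $|\att[f(X_{\tau_0})]-\mu\tau_0^{1/\beta}|\le2\eta$ and $|l\tau_0^{1/\beta}-\tau^{1/\beta-1}t|\le3$. The errors add up to at most $14\eta m+K^q+3\mu$, which is below $15\eta m$ for large $m$.

\section{Proof of Lemma \ref{lem:var}}
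\label{app:var}

For $q>\alpha$ the first bound reads $\prob[V(0,T)^{1/q}>y]\le CTy^{-\alpha}$, and $V^{1/q}$ is nonincreasing in $q$. We may thus assume that $q<2$, and that $q\le1$ if $\alpha<1$. We may also assume that $Tg(x)\le1$, so that $x\ge1$. By (\ref{tails}),
\begin{equation}
\att[|\xi_0|^q\wedge x]\le Cxg(x).
\label{trunc}
\end{equation}
If $q\le1$, then $V(0,T)=\sum_{n<T}|\xi_n|^q$. The bound follows from (\ref{trunc}) and from
\begin{equation}
\prob\Bigl[\sum_nY_n>x\Bigr]\le\frac1x\sum_n\att[Y_n\wedge x],
\label{markov}
\end{equation}
which holds for arbitrary nonnegative variables $Y_n$.

Let $1<q<2$, so that $\alpha\ge1$. We use the inequality of Bretagnolle and of Pisier and Xu \cite{PX}: for a martingale starting at zero with differences $d_n$ and for $1\le q<2$, the variation $V$ satisfies $\att[V]\le C_q\sum_n\att[|d_n|^q]$. Put $y:=x^{1/q}$ and $\xi_n':=\xi_n\one(|\xi_n|\le y)$. This truncation changes one of the first $T$ steps with probability at most $CTx^{-\beta}\le CTg(x)$. We have $|\att[\xi_0']|\le Cy^{1-\alpha}$, because $\xi_0$ is centred if $\alpha>1$ and is a shifted Cauchy variable if $\alpha=1$. Split the truncated walk into a martingale and a drift. Its variation $V'$ then satisfies
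\[
\att[V']\le CT\,\att[|\xi_0'|^q]+C(Ty^{1-\alpha})^q\le CTxg(x)+Cx(Tx^{-\beta})^q\le CTxg(x).
\]
Markov's inequality gives the first bound.

For the second we use a stopping argument in the manner of Hoffmann-J{\o}rgensen \cite{HJ}. If $W(0,T)>2x$, then $V(0,T)>x$. Let $n$ be the first index with $V(0,n+1)>x$. Since $V(0,n)\le x$, we must have $V(n+1,T)>x$. Given the value of $n$, this has probability at most $\prob[V(0,T)>x]$, by independence of the steps. Thus $\prob[W(0,T)>2x]\le\prob[V(0,T)>x]^2$. It remains to note that $g(x/2)\le2g(x)$.

\section{Proof of Theorem \ref{th:general}(b)}
\label{app:counter}

Suppose first that $\sum_kr_k/k=\infty$. For $i\ge1$ put
\[
v_i:=2^{-4^i},\qquad L_i:=v_i^{-2},\qquad a_i:=2^{L_i},\qquad\gamma_i:=10^{-3}\min\{1,r_{2L_i}\ln(1/v_i)\}.
\]
Since $\sum_{2L_i\le k<2L_{i+1}}r_k/k\le Cr_{2L_i}\ln(1/v_i)$, we have $\sum_i\gamma_i=\infty$. For $i\ge1$ and $n\in\mathbb Z$ take Bernoulli variables $b_n^i$ of mean $v_i$, Bernoulli variables $z_n^i$ of mean $\gamma_iv_i^2$, and fair signs $s_n^i$, all independent. Call $n$ {\it $i$--marked} in either of two cases:
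\begin{itemize}
\item $z_n^i=1$ or $z_{n-1}^i=1$;
\item $b_n^i=1$, and $z_l^i=0$ whenever $|l-n|\le L_i$.
\end{itemize}
The probability of an $i$--mark lies between $(1-3\gamma_i)v_i$ and $2v_i$, so a.s.\ each $n$ has finitely many marks. Let $\xi_n:=s_n^ia_i$, where $i$ is the largest mark of $n$, and $\xi_n:=0$ if there is none. The sequence is a shift--equivariant function of an i.i.d.\ sequence, hence stationary and ergodic. It has no finite moment, because $\prob[|\xi_0|\ge a_i]\ge10^{-3}/L_i$.

We check (\ref{pair}). The indicators of an $i$--mark at $0$ and at $k$ are independent if $k>2L_i$. For $1\le k\le2L_i$ their covariance is at most
\[
v_i^2+4\gamma_iv_i^2-(1-3\gamma_i)^2v_i^2\le10\gamma_iv_i^2\le10^{-2}r_kv_i^2\ln(1/v_i).
\]
Given $x>0$, let $i$ be the least index with $a_i>x$. Then $|\xi_n|\le x$ means that $n$ has no $l$--mark with $l\ge i$, and marks with different indices are independent. We have $\prod_ly_l-\prod_ly_l'\le\sum_l(y_l-y_l')_+$ for numbers in $[0,1]$. Therefore
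\[
\prob[|\xi_0|>x,|\xi_k|>x]-p(x)^2\le10^{-2}r_k\sum_{l\ge i}v_l^2\ln(1/v_l)\le\tfrac1{50}r_kv_i^2\ln(1/v_i).
\]
As $v_i/2\le p(x)\le3v_i\le\sqrt{v_i}$, this is at most $r_kp(x)^2\ln(1/p(x))\le p(x)^{2-r_k}-p(x)^2$.

Let $A_i$ be the event that exactly one of $z_{-1}^i,\ldots,z_{L_i-1}^i$ equals one, that its index $n$ is even, and that $s_n^i\ne s_{n+1}^i$. These events are independent and $\prob[A_i]\ge\gamma_i/5$, so infinitely many occur a.s. The probability that one of $0,\ldots,L_i-1$ has a mark larger than $i$ is at most $3L_iv_{i+1}=3v_i^2$, so a.s.\ this happens only finitely often. When $A_i$ occurs and there is no such mark, steps $n$ and $n+1$ have modulus $a_i$ and cancel within a window of size two. All other steps before $L_i$ have modulus at most $a_{i-1}$. Along these $i$,
\[
S^2_{L_i}/S^1_{L_i}\le L_i(2a_{i-1}/a_i)^q\longrightarrow0.
\]

If instead $r_1=1$, repeat the construction with $\gamma_i:=10^{-3}$ and $b_n^i:=0$. Now (\ref{pair}) is trivial for $k=1$, and $\xi_0$ and $\xi_k$ are independent for $k\ge2$. The divergence of the moments and the argument with the $A_i$ are unchanged.

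\section{Proof of Propositions \ref{prop:frac} and \ref{prop:slow}}
\label{app:obs}

We begin with Proposition \ref{prop:frac}. Put $h(u):=u_+^d-(u-1)_+^d$ and $\Phi(s):=\sum_{n\in\mathbb Z}|h(n-s)|^q$, as in \cite{BLP}. Since $(1-d)q>1$, the periodic function $\Phi$ is finite, positive and locally Lipschitz away from the integers. A unit jump of $Z$ at a time $s\in(0,N/2]$, taken alone, gives
\begin{equation}
S_N^1=\Phi(s)+o(1),\qquad S_N^\tau=\tau^{dq}\Phi(s/\tau)+o(1),
\label{jump}
\end{equation}
uniformly in $s$ as $N\uparrow\infty$ along the multiples of $\tau$.

The function $\varphi(s):=\tau^{dq}\Phi(s/\tau)/\Phi(s)$ is not constant on $(0,1)$. Its numerator is Lipschitz near $s=1$. On the other hand, $\Phi(1-u)$ equals $u^{dq}+|(1+u)^d-u^d|^q$ plus a Lipschitz function of small $u>0$. If $d<0$, these two terms are unbounded. If $d>0$, then $d<1<q$, and their sum is $1-qu^d+o(u^d)$, which is not Lipschitz. It therefore suffices to prove, for each $s_0\in(0,1)$ and $\eta>0$, that with positive probability $|S_N^\tau/S_N^1-\varphi(s_0)|\le\eta$ for infinitely many $N$ of the form $N_j:=\tau2^j$.

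Let $\beta:=\alpha/q$, and put $b_j:=2^{j/\beta}$ if $q>\alpha$ and $b_j:=j2^j$ if $q=\alpha$. The increments are stable, so (\ref{trunc}) and (\ref{markov}) give $B$ such that $\prob[S^1_{N_j}+S^\tau_{N_j}>Bb_j]\le1/4$ for all $j\ge2$. For small $\delta$ and large $K$ consider the disjoint sets of jump times and sizes
\[
\Gamma_j:=\bigl\{(s,y):N_j/4<s\le N_j/2,\ \operatorname{dist}(s-s_0,\tau\mathbb Z)\le\delta,\ |y|^q>Kb_j\bigr\}.
\]
The number of jumps of $Z$ in $\Gamma_j$ is Poisson, with mean $\lambda_j$ proportional to $\delta2^j(Kb_j)^{-\beta}$. Thus $\sum_j\lambda_j=\infty$, and all $\lambda_j\le1/4$ if $K$ is large. Given $J$, choose $J'$ with $\lambda:=\sum_{j=J}^{J'}\lambda_j\in[1/4,1/2]$.

Let $X'$ be obtained by deleting the jumps in $\Gamma_J\cup\cdots\cup\Gamma_{J'}$. It is independent of these jumps. It equals $X$ when there are none, which has probability $e^{-\lambda}\ge1/2$. So for each $j$ the sums of $X'$ satisfy $S^1_{N_j}+S^\tau_{N_j}\le Bb_j$ with probability at least $1/2$. Hence, with probability at least $\lambda e^{-\lambda}/2\ge1/16$, exactly one jump is deleted, it lies in some $\Gamma_j$, and $X'$ obeys this bound at that $j$. By (\ref{basic}) and (\ref{jump}), the ratio $S^\tau_{N_j}/S^1_{N_j}$ of $X$ is then within $\eta$ of $\varphi(s_0)$, provided that $\delta$ is small and $K$ and $J$ are large. Letting $J\uparrow\infty$ proves Proposition \ref{prop:frac}.

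For Proposition \ref{prop:slow}, let $X:=\sum_{i\ge1}Z^i$, where the $Z^i$ are independent compound Poisson processes. The process $Z^i$ has rate $\lambda_i$ and jumps of modulus $\lambda_i^{-1/q}$, which are positive if $q\ne1$ and symmetric if $q=1$. Start with $\lambda_1:=1$ and $N_0:=1$. Given $\lambda_1,\ldots,\lambda_i$, the process $Y:=Z^1+\cdots+Z^i$ has all moments. By Jensen's inequality, $\att[|Y_\tau|^q]/\tau$ tends to infinity with $\tau$ if $q>1$, and to zero if $q\le1$. The law of large numbers thus gives $N_i>N_{i-1}$ and $\tau_i\le\Hor_{N_i}$ such that, for $Y$, the ratio $S^{\tau_i}_{N_i}/S^1_{N_i}$ lies outside $[1/2,2]$ with probability at least $3/4$. Set $\lambda_{i+1}:=2^{-i-2}/N_i$.

The rates are summable, and $X=Y$ on $[0,N_i]$ with probability at least $3/4$. So the ratio for $X$ lies outside $[1/2,2]$ with probability at least $1/2$, for every $i$. Finally, the L\'evy measure of $X$ has $q$th moment $\sum_i\lambda_i\lambda_i^{-1}=\infty$, whence $\att[|X_1|^q]=\infty$.

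\end{document}
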